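\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{\mathbf a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Stability of relativistic MHD shock fronts]{Stability of perpendicular and ultra-relativistic shock fronts in relativistic magnetohydrodynamics}
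\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L67, 35L50, 76W05, 76Y05}
\keywords{Relativistic magnetohydrodynamics, fast shocks, Lopatinski\u{\i} determinant, spontaneous emission.}

\begin{abstract}
This paper determines the linear stability of perpendicular shock fronts of ideal relativistic magnetohydrodynamics under three-dimensional perturbations. For a class of concave pressure laws which contains the polytropic and Synge gases, we prove that every such front satisfies the weak Lopatinski\u{\i} condition, whatever its strength and magnetization. We also give an explicit necessary and sufficient condition for uniform stability. These results are then applied to ultra-relativistic shocks with an arbitrary non-parallel magnetic field. There is a single critical magnetization $\sigma_*\in(1/5,5/16)$ above which such shocks are uniformly stable and below which they are only weakly stable.
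\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns planar shock waves in a perfectly conducting relativistic fluid. Such waves terminate pulsar winds, and they occur in gamma-ray bursts and in the jets of active galaxies. Seen from a rapidly moving front, the magnetic field is almost tangent to it. For this reason the basic model is the \emph{perpendicular} shock, and in particular its ultra-relativistic limit, described by Kennel and Coroniti \cite{KC}. To use this model one needs to know whether the front survives small corrugations.

The normal modes analysis of this question goes back to D'yakov \cite{Dy} and Kontorovich \cite{Ko1}, and its mathematical theory to Majda \cite{Ma} (see also \cite{BS}). The outcome is decided by the zeroes of the \emph{Lopatinski\u{\i} determinant}. A zero at a growing frequency makes the problem ill-posed, and the shock is called violently unstable. If the determinant stays away from zero, the shock is uniformly stable. In the remaining, weakly stable case, the front supports neutral oscillations. This case includes the spontaneous emission of waves found by D'yakov and Kontorovich.

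In classical magnetohydrodynamics (MHD), Gardner and Kruskal \cite{GK} showed in 1964 that parallel and perpendicular fast shocks in a polytropic gas with exponent $\gamma<3$ have no growing modes. Later developments can be found in \cite{BT,Tr03,MZ,CR}. Relativistic shocks without magnetic field were treated by Kontorovich \cite{Ko2} and by Anile and Russo \cite{AR}. Much less is known when both effects are present. Trakhinin \cite{Tr01} found the stability domains of relativistic fast \emph{parallel} shocks. For perpendicular shocks, Lemoine, Ramos and Gremillet \cite{LRG} derived the linearized jump conditions and evaluated numerically the response of the front to incident waves. They discovered a resonance at which this response becomes large or diverges. It was confirmed in simulations by Demidem, Lemoine and Casse \cite{DLC}, who noted its resemblance to spontaneous emission. To our knowledge, it has not been proved that relativistic perpendicular shocks are free of growing modes, and their domain of uniform stability has not been determined.

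Our purpose is to settle both questions. Let $n$ be the rest mass density and $e$ the energy density of the fluid. We assume that the pressure $p=p(n,e)$ is of class $C^2$ on the cone $\{e>n>0\}$ and that
\begin{gather}
p>0,\qquad 0<c^2:=p_e+\frac{np_n}{e+p}<1, \tag{H$_1$}\label{H1}\\
p\ \text{is concave}, \tag{H$_2$}\label{H2}\\
p_e\le 2. \tag{H$_3$}\label{H3}
\end{gather}
Hypothesis \eqref{H1} says that the sound speed $c$ is real and smaller than the speed of light. For a polytropic gas, \eqref{H2} is automatic and \eqref{H3} reads $\gamma\le3$. In the ultra-relativistic limit we also suppose that
\begin{equation}
p\ \text{is homogeneous of degree one},\qquad p\le e/3,\qquad p/e\to1/3\ \text{ as } e/n\to\infty. \tag{H$_4$}\label{H4}
\end{equation}
All polytropic gases with $1<\gamma\le2$ satisfy \eqref{H1}--\eqref{H3}. The Synge gas, the Taub--Mathews gas and the polytropic gas with $\gamma=4/3$ satisfy all four hypotheses (Appendix \ref{appB}).

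We recall the equations in section \ref{sec2}. In section \ref{sec3} we describe perpendicular shocks and derive from \eqref{H2} and \eqref{H3} two inequalities which hold at every amplitude. Section \ref{sec4} contains the normal modes analysis. Fast shocks are extreme, so the Lopatinski\u{\i} determinant is the product of one left eigenvector with one jump vector. This reduction is standard \cite{BS}; Plaza and Vallejo \cite{PV} used it to obtain a closed formula for elastic shocks, and a criterion at glancing frequencies of the same kind as ours. In MHD the eigenvector depends on a root of a quartic. The main step, in section \ref{sec5}, avoids solving this quartic. We show that at each complex frequency one of two normalizations of the determinant has an imaginary part of definite sign. Our results (Theorems \ref{thm1} and \ref{thm2}) can be summarized as follows.

\begin{main}
Assume \eqref{H1}--\eqref{H3}.
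\begin{itemize}
\item[(a)] Every perpendicular fast shock is at least weakly stable in three space dimensions. It is uniformly stable if and only if the explicit rational function \eqref{Phi} is positive on the interval \eqref{I}.
\item[(b)] Assume also \eqref{H4}. Fix a state ahead of the front with enthalpy density $w_0$, tangential field $B_t\ne0$ and arbitrary normal field, and let $\sigma=B_t^2/w_0$. Fast shocks which enter this state with speed close enough to that of light are at least weakly stable. They are uniformly stable if $\sigma>\sigma_*$ and are not uniformly stable if $\sigma<\sigma_*$. Here $\sigma_*\in(1/5,5/16)$ is a universal constant.
\end{itemize}
\end{main}

Numerically, $\sigma_*\approx0.257$. Section \ref{sec6} discusses these results, and Appendix \ref{appA} gives the resulting estimates for the linearized problem.

\subsection*{On notation}
The speed of light is one and the metric is $g=\operatorname{diag}(-1,1,1,1)$. Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and repeated indices are summed. The coordinate vectors are $\hat e_j$. The subscript $0$ marks the state ahead of the front. Quantities without subscript belong to the state behind it, and $\jump f=f-f_0$. We write $l^\top$ for the transpose and $l^*$ for the conjugate transpose. The dot product is always bilinear.

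\section{Relativistic magnetohydrodynamics and hyperbolicity}\label{sec2}

\subsection{The equations}
Let $u$ be the four-velocity and $b$ the magnetic four-vector, so that $u\cdot u=-1$ and $u\cdot b=0$. Put
\[
w=e+p,\qquad B^2=b\cdot b,\qquad W=w+B^2,\qquad P=p+\tfrac12B^2 .
\]
The equations of ideal relativistic MHD are (see \cite{An,Li})
\begin{equation}\label{rmhd}
\partial_\mu(nu^\mu)=0,\qquad \partial_\mu T^{\mu\nu}=0,\qquad \partial_\mu I^{\mu\nu}=0,
\end{equation}
where $T^{\mu\nu}=Wu^\mu u^\nu+Pg^{\mu\nu}-b^\mu b^\nu$ and $I^{\mu\nu}=u^\mu b^\nu-b^\mu u^\nu$. The magnetic field is $(I^{0j})_j$, and the last equation with $\nu=0$ says that its divergence vanishes. We shall use the Gr\"uneisen coefficient $\Gamma$, the Alfv\'en speed $a$ and the magnetosonic speed $c_f$, defined by
\[
\Gamma=p_e,\qquad a^2=B^2/W,\qquad c_f^2=a^2+c^2-a^2c^2 .
\]

\subsection{The linearized system}
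Consider a constant state at rest. After dividing $T$ by $W$ and $I$ by $\sqrt W$, we may assume that $W=1$. The field is then a vector $\ba$ of length $a$, and
\[
w=1-a^2,\qquad wc^2+a^2=c_f^2 .
\]
Let $v$ and $h$ be the perturbations of the velocity and of the field, and set $q=\delta p/(wc^2)$ and $S=\delta e-w\,\delta n/n$. Linearization of \eqref{rmhd} gives
\begin{equation}\label{lin}
\begin{aligned}
wc^2(q_t+\Div v)&=0, &\qquad S_t&=0,\\
v_t-(\ba\cdot v_t)\ba+\nabla(wc^2q+\ba\cdot h)-(\ba\cdot\nabla)h&=0, &\qquad h_t+\ba\Div v-(\ba\cdot\nabla)v&=0 .
\end{aligned}
\end{equation}
The equation for $S$ is the energy equation, minus $\ba$ times the induction equation, minus $w/n$ times the mass equation. The equation for $q$ is $wc^2/n$ times the mass equation plus $\Gamma$ times the equation for $S$. As in Godunov's symmetrization \cite{Go}, we have added $\ba\Div h=0$ to the momentum equation.

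With $z=(q,S,v,h)\in\R^8$, system \eqref{lin} reads $A^\mu\partial_\mu z=0$, where the $A^\mu$ are real symmetric matrices and $A^0>0$. Its characteristic speeds are $0$ (twice) and plus or minus the slow, Alfv\'en and fast speeds. None of them exceeds $c_f$. Indeed, for a real unit vector $k$,
\[
z^\top k_jA^jz=2wc^2q\,k\cdot v+2h\cdot\big(k\times(\ba\times v)\big)\le c_f\,z^\top A^0z,
\]
by the Cauchy--Schwarz inequality and the bound $wc^2|v|^2+|\ba\times v|^2\le c_f^2\big(|v|^2-(\ba\cdot v)^2\big)$.

\section{Fast shock fronts}\label{sec3}

Consider two constant states separated by a plane which moves with speed $s_0\in(0,1)$ relative to the fluid ahead, and with speed $s\in(0,1)$ relative to the fluid behind. We call this configuration a \emph{fast shock} if it is a weak solution of \eqref{rmhd}, is compressive ($s<s_0$), and satisfies Lax's inequalities for the fast family. These require $s_0$ to exceed the normal fast speed ahead, and $s$ to lie strictly between the normal Alfv\'en and fast speeds behind. For the existence theory of such shocks we refer to Lichnerowicz \cite{Li}.

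In a frame where the front is $\{x_1=0\}$, the jump conditions say that $nu^1$ and the four-vectors
\[
\cV=u^1b-b^1u,\qquad \cW=Wu^1u+P\hat e_1-b^1b
\]
take the same values on both sides. So do the scalars (cf.\ \cite{Li})
\begin{equation}\label{inv}
\begin{aligned}
\cV\cdot\cV&=(u^1)^2B^2-(b^1)^2,&\qquad \cW^1-\cV\cdot\cV&=w(u^1)^2+P,\\
\cV\cdot\cW&=wu^1b^1,& \cW\cdot\cW&=P^2-W(W-2P)(u^1)^2-2p(b^1)^2 .
\end{aligned}
\end{equation}

The shock is \emph{perpendicular} if $b_0\neq0$ and $b_0^1=0$. In that case $b^1=0$, the vector $b$ is a positive multiple of $b_0$, and $u$ lies in the span of $u_0$ and $\hat e_1$. We pass to the rest frame of the state behind and normalize $W=1$. We may then assume that the front is $\{x_1=st\}$, that $\ba=a\hat e_3$, and that the fluid ahead fills $\{x_1>st\}$ and has velocity $-v_0\hat e_1$ with $0<v_0<1$. With $\ell=(1,-v_0,0,0)$, the fluxes ahead are
\begin{equation}\label{ahead}
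n_0u_0=N_0\ell,\qquad T_0=E_0\,\ell\otimes\ell+P_0g-B_0^2\,\hat e_3\otimes\hat e_3,\qquad I_0=H_0\,\ell\wedge\hat e_3,\qquad B_0^2=(1-v_0^2)H_0^2 .
\end{equation}
Here $N_0=\gamma_0n_0$, $E_0=\gamma_0^2W_0$ and $H_0=\gamma_0B_0$, where $\gamma_0=(1-v_0^2)^{-1/2}$. Define
\begin{equation}\label{par1}
\theta=\frac{v_0}{s+v_0},\qquad \Pi=\frac{sv_0}{1+sv_0},\qquad m=\frac{\Pi}{\theta}=s^2+\Pi(1-s^2).
\end{equation}

\begin{lemma}\label{lemRH}
The jump conditions imply
\begin{gather*}
\jump{nu^0}=\theta n,\qquad \jump{I^{03}}=\theta a,\qquad \jump{I^{31}}=-\theta as,\qquad \jump{B^2}=a^2\theta\big(2-\theta(1-s^2)\big),\\
\jump P=\Pi,\qquad \jump{T^{00}}=\theta(1-\Pi),\qquad \jump{T^{01}}=s\theta(1-\Pi).
\end{gather*}
The same holds for fluxes of the form \eqref{ahead} with $v_0=1$.
\end{lemma}

\begin{proof}
The mass and induction equations give $N_0(s+v_0)=sn$ and $H_0(s+v_0)=sa$. Thus $N_0=(1-\theta)n$ and $H_0=(1-\theta)a$. Since $(1-\theta)v_0=\theta s$, the first line follows. The energy and momentum equations read
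\[
s\big(1-\jump P-E_0\big)=E_0v_0,\qquad sE_0v_0=\jump P-E_0v_0^2 .
\]
Hence $\jump P=E_0v_0(s+v_0)=sv_0(1-\jump P)$, which gives the second line.
\end{proof}

The Lopatinski\u{\i} determinant will involve the constants
\begin{equation}\label{par2}
K=\frac{c_f^2-m}{\Pi}-\Gamma,\qquad \Lambda=\frac{a^2(1-s^2)}{m}>0,\qquad F_\infty=K+1-sc_f+\frac{s\Gamma}{c_f}.
\end{equation}
Substituting the last expression for $m$ in \eqref{par1}, we find
\begin{equation}\label{Finf}
c_f\Pi F_\infty=(c_f-s)\big(c_f^2-\Gamma\Pi+sc_f(1-\Pi)\big).
\end{equation}

\begin{definition}\label{adm}
Parameters $(a,c,\Gamma,s,v_0)$ with $0<a,c<1$, $0<s<c_f$ and $0<v_0\le1$ are \emph{admissible} if
\[
\Gamma\ge0,\qquad K\le\Lambda/2,\qquad F_\infty>0 .
\]
\end{definition}

\begin{proposition}\label{propadm}
Under \eqref{H1}--\eqref{H3}, the parameters of every perpendicular fast shock are admissible.
\end{proposition}

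\begin{proof}
The normal fast speed behind is $c_f$, so $s<c_f$. All derivatives of $p$ below are taken at $(n,e)$. If $e'\ge n'\ge0$, the function $t\mapsto p(n+tn',e+te')$ is positive and concave on $[0,\infty)$. It is therefore nondecreasing, and
\begin{equation}\label{cone}
p_nn'+p_ee'\ge0 .
\end{equation}
In particular $\Gamma\ge0$, and $wc^2=np_n+ep_e+\Gamma p\ge\Gamma p$. By \eqref{H3},
\[
\Gamma\Pi\le\Gamma p+\tfrac12\Gamma a^2\le wc^2+a^2=c_f^2,
\]
so $F_\infty>0$ by \eqref{Finf}.

Next, Lemma \ref{lemRH} gives $\Pi=\jump p+a^2\theta-\frac12a^2\theta^2(1-s^2)$. Hence
\[
\theta\Pi\,(K-\Lambda/2)=\theta(wc^2-\Gamma\Pi)-\jump p=p_n\jump{nu^0}+p_e\big(\jump{T^{00}}-a\jump{I^{03}}\big)-\jump p .
\]
From \eqref{ahead} we have $\jump{nu^0}=n-\gamma_0n_0$ and
\[
\jump{T^{00}}-a\jump{I^{03}}=e-e_0-(\gamma_0^2-1)\big(w_0+\tfrac12B_0^2\big)-\tfrac12(a-\gamma_0B_0)^2\le e-\gamma_0e_0 .
\]
Using \eqref{cone} with $(n',e')=(\gamma_0-1)(n_0,e_0)$, and then \eqref{H2}, we obtain
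\[
\theta\Pi\,(K-\Lambda/2)\le p_n(n-n_0)+p_e(e-e_0)-(p-p_0)\le0 .\qedhere
\]
\end{proof}

\section{Normal modes analysis}\label{sec4}

\subsection{The linearized shock problem}
Take any fast shock, not necessarily perpendicular, in the rest frame of the state behind and with $W=1$. Write the perturbed front as $x_1=st+\varphi(t,x_2,x_3)$. All waves ahead run into the front, so perturbations there act only as source terms and are left out of the normal modes analysis. Behind the front, $z$ solves \eqref{lin}. We linearize the jump conditions and form the combinations which led to \eqref{lin}. The result is
\begin{equation}\label{bc}
(A^1-sA^0)z=\varphi_tJ^0+\varphi_{x_2}J^2+\varphi_{x_3}J^3\qquad\text{on } x_1=st,
\end{equation}
where, with $S^\mu=\jump{T^{\mu0}}-\ba_j\jump{I^{\mu j}}-w\jump{nu^\mu}/n$,
\begin{equation}\label{J}
J^\mu=\Big(wc^2\jump{nu^\mu}/n+\Gamma S^\mu,\ \ S^\mu,\ \ \big(\jump{T^{\mu j}}+\ba_j\jump{I^{0\mu}}\big)_j,\ \ \big(\jump{I^{\mu j}}\big)_j\Big).
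\end{equation}

\begin{remark}
The divergence constraint need not be imposed separately. The induction rows of \eqref{lin} and \eqref{bc} say that the linearized induction equation holds across the front in the sense of distributions. Thus the divergence of the perturbed field is independent of $t$. It vanishes ahead of the front, and hence everywhere because $s>0$.
\end{remark}

We look for solutions
\[
(z,\varphi)=\big(\hat z(x_1-st),\hat\varphi\big)\,e^{\ii(k_2x_2+k_3x_3-\tau t)},\qquad \Im\tau>0,\quad (k_2,k_3)\in\R^2,
\]
with $\hat z(y)$ decaying as $y\to-\infty$. The profile $\hat z=le^{\ii k_1y}$ solves \eqref{lin} exactly when
\begin{equation}\label{eig}
k_jA^jl=\omega A^0l,\qquad \omega=\tau+sk_1 .
\end{equation}
Multiplication by $l^*$ gives
\begin{equation}\label{flux}
(\Im k_1)\,l^*A^1l=(\Im\omega)\,l^*A^0l .
\end{equation}
In particular, no root $k_1$ is real. By Lax's inequalities, $A^1-sA^0$ is invertible and has exactly one positive eigenvalue. Deforming $(k_2,k_3)$ to zero, we see that exactly one root $k_1$ has positive imaginary part, and that it is simple (Hersh's lemma \cite{He}). Let $l$ be a unit eigenvector for this root.

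By symmetry, $l^\top(A^1-sA^0)\hat z(y)$ is a multiple of $e^{\ii k_1y}$ for every solution $\hat z$. The seven-dimensional space of decaying solutions is therefore given by $l^\top(A^1-sA^0)\hat z(0)=0$. By \eqref{bc}, a nontrivial growing mode exists if and only if the \emph{Lopatinski\u{\i} determinant}
\begin{equation}\label{Delta}
\Delta=l^\top\cK,\qquad \cK=-\tau J^0+k_2J^2+k_3J^3,
\end{equation}
vanishes. Its modulus does not depend on the choice of $l$.

\begin{definition}
Let $\Sigma=\{\Im\tau>0,\ |\tau|^2+k_2^2+k_3^2=1\}$. The shock is \emph{violently unstable} if $\Delta$ has a zero in $\Sigma$, and \emph{uniformly stable} if $\inf_\Sigma|\Delta|>0$. Otherwise it is \emph{weakly stable}.
\end{definition}

These notions depend only on the \emph{data} $(s,A^\mu,J^\mu)$.

The characteristics of MHD have variable multiplicity, so we do not try to extend $l$ continuously to the boundary of $\Sigma$. Instead we let $\cP$ be the set of solutions $(\omega,k,l)$ of \eqref{eig}, with $k_2,k_3$ real, such that
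\begin{equation}\label{P}
|l|=1,\qquad |\tau|^2+k_2^2+k_3^2=1,\qquad \Im\omega\ge s\Im k_1\ge0,\qquad l^*A^1l\ge s\,l^*A^0l .
\end{equation}
This set is compact because $A^1-sA^0$ is invertible. By \eqref{flux} it contains the modes just associated with $\Sigma$. Formula \eqref{Delta} defines a continuous function on $\cP$.

\subsection{Calculation of the jump vectors}
From here until section \ref{secpers} we fix admissible parameters. The associated data consist of $s$, the matrices of \eqref{lin} with $\ba=a\hat e_3$, and the vectors
\begin{equation}\label{Jperp}
\begin{gathered}
J^0=\theta\big(wc^2-\Gamma\Pi,\ -\Pi,\ s(1-\Pi)\hat e_1,\ a\hat e_3\big),\qquad J^2=\theta\big(0,\,0,\,m\hat e_2,\,0\big),\\
J^3=\theta\big(0,\ 0,\ (m-a^2+\Pi\Lambda)\hat e_3,\ -as\,\hat e_1\big).
\end{gathered}
\end{equation}
These are obtained by inserting Lemma \ref{lemRH} into \eqref{J}, with $\jump{T^{22}}=\Pi$ and $\jump{T^{33}}=\Pi-\jump{B^2}$.

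\subsection{Calculation of the eigenvector}

\begin{lemma}\label{lemvec}
At every point of $\cP$, the frequency $\omega$ and the first component $q$ of $l$ are nonzero. Write $k/\omega=(\xi,\eta,\zeta)$. Then
\[
l/q=\Big(1,\ 0,\ (U,\,U',\,c^2\zeta),\ a(-\zeta U,\,-\zeta U',\,1-c^2\zeta^2)\Big)
\]
for some complex numbers $U,U'$ which satisfy
\begin{gather}
(1-a^2\zeta^2)(U,U')=(c_f^2-a^2c^2\zeta^2)(\xi,\eta),\qquad \xi U+\eta U'=1-c^2\zeta^2,\label{U}\\
\Re\big[(c_f^2-a^2c^2\zeta^2)\overline U\,\big]>0.\label{posflux}
\end{gather}
\end{lemma}

\begin{proof}
Write $l=(q,S,v,h)$ and $\varpi=wc^2q+ah_3$, and let $\perp$ denote the first two spatial components. Then \eqref{eig} reads
\begin{gather*}
\omega q=k\cdot v,\qquad \omega S=0,\qquad \omega v_\perp=\varpi k_\perp-ak_3h_\perp,\qquad \omega v_3=c^2k_3q,\\
\omega h_\perp=-ak_3v_\perp,\qquad \omega h_3=a\,k_\perp\cdot v_\perp .
\end{gather*}
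By \eqref{P}, $l^*A^1l=2\Re(\varpi\overline{v_1})>0$, so $\varpi\ne0$ and $v_1\ne0$. If $\omega=0$, the equations force first $k_3=0$ and then $k_\perp=0$, contrary to the normalization. Hence $\omega\neq0$. It follows that $S=0$, $v_3=c^2\zeta q$, $h_\perp=-a\zeta v_\perp$ and $h_3=a(1-c^2\zeta^2)q$. Therefore $\varpi=(c_f^2-a^2c^2\zeta^2)q$, and $q\ne0$. The equations for $v_\perp$ and $q$ now give \eqref{U}, and $l^*A^1l>0$ gives \eqref{posflux}.
\end{proof}

Whenever $a^2\zeta^2\ne1$ we put
\[
V=\frac{c_f^2-a^2c^2\zeta^2}{1-a^2\zeta^2}=c^2+\frac{a^2(1-c^2)}{1-a^2\zeta^2}.
\]
Then \eqref{U} gives $U=V\xi$ and the dispersion relation
\begin{equation}\label{disp}
V(\xi^2+\eta^2)=1-c^2\zeta^2 .
\end{equation}
Since $V\neq0$ by \eqref{posflux}, this relation can also be written as
\begin{equation}\label{disp2}
k\cdot k-\omega^2=\frac{\varepsilon\,\omega^2}{c_f^2-a^2c^2\zeta^2},\qquad \varepsilon:=1-c_f^2=(1-a^2)(1-c^2).
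\end{equation}

\section{Stability results}\label{sec5}

\subsection{The Lopatinski\u{\i} determinant}

\begin{lemma}\label{lemF}
On $\cP$ we have $\Delta=-\theta\Pi\,\omega q\,F$, where
\begin{equation}\label{F}
F=K-\Lambda c^2\zeta^2+(\xi-s)U+s\Gamma\xi .
\end{equation}
In particular, $|\Delta|$ and $|F|$ are comparable on $\cP$.
\end{lemma}

\begin{proof}
We have $\tau=\omega(1-s\xi)$ and $\eta U'=1-c^2\zeta^2-\xi U$. Thus \eqref{Jperp} and Lemma \ref{lemvec} give
\begin{align*}
-\frac{\Delta}{\theta\omega q}={}&(1-s\xi)\big(c_f^2-a^2c^2\zeta^2-\Gamma\Pi+s(1-\Pi)U\big)-m(1-c^2\zeta^2-\xi U)\\
&-(m-a^2+\Pi\Lambda)c^2\zeta^2-sa^2\zeta^2U .
\end{align*}
By \eqref{U} we may replace $\xi(c_f^2-a^2c^2\zeta^2)$ with $(1-a^2\zeta^2)U$. The right side becomes
\[
c_f^2-m-\Gamma\Pi-\Pi\Lambda c^2\zeta^2+(m-s^2+s^2\Pi)\xi U-s\Pi U+s\Gamma\Pi\xi ,
\]
which is $\Pi F$ by \eqref{par1} and \eqref{par2}. The last assertion follows from the compactness of $\cP$.
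\end{proof}

\subsection{Absence of complex zeroes}
The next lemma is the core of the paper. When $\omega$ lies in the first quadrant, every term of \eqref{F} except $-sU$ has nonnegative imaginary part. Where that term cannot be absorbed, we consider $F/\xi$ instead and use the inequality $K\le\Lambda/2$.

\begin{lemma}\label{lemcomplex}
At every point of $\cP$ with $\Im\omega>0$ we have $F\ne0$ and
\begin{equation}\label{lower}
|F|\ge\frac{sc^2|\xi|}{2s^2+|\xi|^2}\,(k_2^2+k_3^2)\,\big|\Im\omega^{-2}\big| .
\end{equation}
\end{lemma}

\begin{proof}
Here $\Im k_1>0$ by \eqref{flux}, and $a^2\zeta^2\ne1$. Set
\[
D=K-\Lambda c^2\zeta^2,\qquad G=V\xi^2=(1-c^2\zeta^2)-\eta^2V .
\]
Then
\begin{equation}\label{two}
F=D+G-sU+s\Gamma\xi,\qquad F/\xi=D/\xi+U-sV+s\Gamma .
\end{equation}

Suppose first that $\Re\omega=0$ or $k_2=k_3=0$, so that the right side of \eqref{lower} vanishes. Then $\eta^2,\zeta^2\le0$, and hence $0<V\le c_f^2$ and $G\ge1$. Thus $\xi$ is real, and it is positive because $\Im k_1=\xi\Im\omega$. It follows that $\xi\ge1/c_f>s$, and
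\[
F\ge K+G(1-s/\xi)+s\Gamma\xi\ge F_\infty>0 .
\]

In the remaining cases it suffices to prove \eqref{lower}. The map $(\omega,k,l)\mapsto(-\overline\omega,-\overline k,\overline l)$ preserves $\cP$ and conjugates $F$, so we may assume $\Re\omega>0$.

We begin by locating the arguments of $G$, $\xi$ and $U$. The numbers $-\eta^2$ and $-\zeta^2$ are nonnegative multiples of $e^{\ii\psi}$, where $\psi=\pi-2\arg\omega\in(0,\pi)$. Consequently $\Im D\ge0$, and the angles
\[
\arg(1-a^2\zeta^2),\qquad \psi_1:=\arg(1-c^2\zeta^2),\qquad \psi_2:=-\arg V
\]
all lie in $[0,\psi)$. In particular $\Im V\le0$ and $\Im\big[-\eta^2/(1-a^2\zeta^2)\big]\ge0$. Therefore
\begin{equation}\label{ImG}
\Im G\ge c^2\Im(-\eta^2-\zeta^2)=c^2(k_2^2+k_3^2)\big|\Im\omega^{-2}\big|>0 .
\end{equation}
The term $-\eta^2V$ either vanishes or has argument $\psi-\psi_2$. So $\psi_3:=\arg G$ lies between $\psi_1$ and $\psi-\psi_2$, and $0<\psi_3\le\psi$. One square root of $\xi^2=G/V$ has argument $(\psi_3+\psi_2)/2\in(0,\psi)$. Its product with $\omega$ lies in the upper half plane, so this root is $\xi$. Thus
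\begin{equation}\label{args}
\arg\xi=\tfrac12(\psi_3+\psi_2)\in(0,\pi),\qquad \arg U=\tfrac12(\psi_3-\psi_2).
\end{equation}
Finally, multiplying $\xi^2=2(\Re\xi)\xi-|\xi|^2$ by $V$ gives
\begin{equation}\label{idG}
\Im G=2\Re\xi\,\Im U+|\xi|^2\,|\Im V| .
\end{equation}

\emph{Case 1: $\Im U\le0$ or $\Re\xi\ge s$.} By \eqref{ImG} and \eqref{idG} we have $s\Im U\le\frac12\Im G$. The first formula in \eqref{two} then gives $\Im F\ge\frac12\Im G$. This implies \eqref{lower}, since $s|\xi|/(2s^2+|\xi|^2)\le\frac12$.

\emph{Case 2: $\Im U>0$ and $\Re\xi<s$.} We claim that
\begin{equation}\label{claim}
\Im(D/\xi)\ge0 .
\end{equation}
Assume first that $\Re\xi<0$. Then $\psi_3+\psi_2>\pi>\psi$. Since $\psi_3$ lies between $\psi_1$ and $\psi-\psi_2$, this forces $\psi_3\le\psi_1$. Moreover, $\Im U>0$ means that $\psi_2<\psi_3$. By \eqref{args}, $\arg\xi<\psi_3\le\psi_1$. As $K<\Lambda$, both terms of
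\[
\frac D\xi=\frac{K-\Lambda}{\xi}+\Lambda\,\frac{1-c^2\zeta^2}{\xi}
\]
have positive imaginary part.

Assume next that $0\le\Re\xi<s$. Then $\Re k_1=\Re\xi\Re\omega-\Im\xi\Im\omega<s\Re\omega$. Together with $0<s\Im k_1\le\Im\omega$, this gives $\Im(k_1^2-\omega^2)<0$. Taking reciprocals in \eqref{disp2}, we find
\[
0<\Im\frac{c_f^2-a^2c^2\zeta^2}{\omega^2}=\big(c_f^2-2a^2c^2\Re\zeta^2\big)\Im\omega^{-2}.
\]
Since $\Im\omega^{-2}<0$ and $c_f>a$, it follows that $c^2\Re\zeta^2>\frac12$. Hence $\Re D<K-\Lambda/2\le0$, and
\[
|\xi|^2\Im(D/\xi)=\Im D\,\Re\xi-\Re D\,\Im\xi\ge0 .
\]
This proves \eqref{claim}.

The second formula in \eqref{two}, together with \eqref{claim} and \eqref{idG}, now yields
\[
\Im(F/\xi)\ge\Im U+s|\Im V|\ge\frac{s}{2s^2+|\xi|^2}\,\Im G .
\]
By \eqref{ImG}, this implies \eqref{lower}.
\end{proof}

\subsection{Locating the real zeroes}
At a point of $\cP$ with $\Im\omega=0$, the root $k_1$ is real by \eqref{P}, and so are $\xi,\eta,\zeta$. We call such a point \emph{fast} if $a^2\zeta^2<1$.

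\begin{lemma}\label{lemslow}
At real points of $\cP$ which are not fast, $\Re F<0$. At fast points, $V>0$, $\xi>0$ and $c^2\zeta^2<1$.
\end{lemma}

\begin{proof}
Let $a^2\zeta^2=1$. Then $c_f^2-a^2c^2\zeta^2=a^2(1-c^2)>0$. So \eqref{U} gives $\xi=\eta=0$ and $c^2\zeta^2=1$, and \eqref{posflux} gives $\Re U>0$. Hence $\Re F=K-\Lambda-s\Re U<0$.

If $a^2\zeta^2\neq1$, then \eqref{posflux} reads $V^2(1-a^2\zeta^2)\xi>0$. Let $a^2\zeta^2>1$, so that $\xi<0$. If $V$ were positive, we would have $c^2\zeta^2>c_f^2/a^2>1$, contrary to \eqref{disp}. Thus $V<0$, and $c^2\zeta^2>1$ by \eqref{disp}. It follows that
\[
F=K-\Lambda c^2\zeta^2+V\xi(\xi-s)+s\Gamma\xi<K-\Lambda<0 .
\]
If $a^2\zeta^2<1$, then $\xi>0$ and $V>0$, and \eqref{disp} gives $c^2\zeta^2<1$.
\end{proof}

At a fast point the eigenvector is determined by its component $q$, so $\omega$ is a simple eigenvalue of the symmetric pencil \eqref{eig}. Nearby it continues as an analytic function $\Omega(k)$, with an analytic eigenvector $l(k)$ normalized by $q=1$. Both are real for real $k$. Differentiation of \eqref{eig} gives
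\begin{equation}\label{group}
\partial_{k_1}\Omega=\frac{l^\top A^1l}{l^\top A^0l}.
\end{equation}
The last condition in \eqref{P} therefore says that $\partial_{k_1}\Omega\ge s$. The point is called \emph{glancing} if equality holds.

\begin{lemma}\label{lemlocal}
Every fast point is a limit of points of $\cP$ with $\Im\tau>0$. If $F$ vanishes at a fast point, then the analytic function $k_1\mapsto l(k)^\top\cK$, with $k_2,k_3$ fixed and $\tau=\Omega(k)-sk_1$, has a simple zero there. Moreover, there is $c_0>0$ such that
\begin{equation}\label{linear}
|\Delta|\ge c_0\Im\omega\qquad\text{on }\cP .
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lemcomplex} and \ref{lemslow}, all zeroes of $F$ are fast points, so $\xi>0$ and $\Re\omega\neq0$ there. They also have $(k_2,k_3)\ne0$, since otherwise $\xi=1/c_f$ and $F=F_\infty$. Hence \eqref{lower} gives \eqref{linear} near each zero, and compactness gives it on all of $\cP$.

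Near a fast point, $\tau=\Omega-sk_1$ is a real analytic function of $k_1$. It is not constant, because \eqref{eig} has finitely many roots $k_1$ for given $\tau$. Let $d_j$, $j\ge1$, be the first nonzero coefficient of its Taylor series after the constant term. If $j=1$, then $d_1>0$. We can therefore always choose $\vartheta\in(0,\pi)$ with $d_j\sin j\vartheta>0$. Displace $k_1$ by $\delta e^{\ii\vartheta}$ with $\delta>0$ small. Then $\Im k_1>0$ and $\Im\tau>0$, so after normalization these points belong to $\cP$. Along them $|\Delta|$ is at least a constant times $\delta$, by \eqref{linear} and $\Im\omega\ge s\Im k_1$. A zero at the fast point is therefore simple.
\end{proof}

To parametrize the fast points, we put
\[
\alpha=\frac{a^2(1-c^2)}{c^2},\qquad \beta=\frac{c^2(1-a^2)}{a^2},\qquad M=\frac{s}{c_f},\qquad r=\frac{a^2c^2\zeta^2}{c_f^2-a^2c^2\zeta^2}.
\]
Then $\alpha\beta=\varepsilon$ and
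\[
1-a^2\zeta^2=\frac{1-\alpha r}{1+r},\qquad 1-c^2\zeta^2=\frac{1-\beta r}{1+r},\qquad V=\frac{c_f^2}{1-\alpha r}.
\]
Thus $0\le r<r_{\max}:=1/\max(\alpha,\beta)$, and \eqref{disp} becomes
\[
\xi^2+\eta^2=R(r):=\frac{(1-\alpha r)(1-\beta r)}{c_f^2(1+r)}.
\]
Differentiating \eqref{disp2} at fixed $k_2,k_3$ gives $d(k_1^2)/d(\omega^2)=(1-\varepsilon r^2)/c_f^2$. So the condition $\partial_{k_1}\Omega\ge s$ reads
\[
\xi\ge\xi_g(r):=\frac{s(1-\varepsilon r^2)}{c_f^2}=s+\frac{s\varepsilon(1-r^2)}{c_f^2}.
\]
Consequently the pairs $(r,\xi)$ of fast points fill exactly the set
\[
\cH=\big\{(r,\xi):\ r\in\cI,\ \ \xi_g(r)\le\xi\le\sqrt{R(r)}\big\},
\]
where
\begin{equation}\label{I}
\cI=\big\{r\in[0,r_{\max}):\ M^2(1+r)(1-\varepsilon r^2)^2\le(1-\alpha r)(1-\beta r)\big\}.
\end{equation}

The set $\cI$ is an interval containing $0$, because $M<1$ and $R/\xi_g^2$ is strictly decreasing. To check the latter, let $y=r\sqrt{\varepsilon}\in(0,1)$. Convexity of $x\mapsto e^x/(1-e^x)$ on $x<0$ gives
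\[
-r\frac{d}{dr}\log\frac{R}{\xi_g^2}>\frac{\alpha r}{1-\alpha r}+\frac{\beta r}{1-\beta r}-\frac{4y^2}{1-y^2}\ge\frac{2y}{1-y}-\frac{4y^2}{1-y^2}>0 .
\]
It follows that the non-glancing part $\cH'=\cH\cap\{\xi>\xi_g\}$ is connected and dense in $\cH$. It contains the point $(0,1/c_f)$, where $F=F_\infty>0$.

The value of $F$ at $\xi=\xi_g(r)$ is
\begin{equation}\label{Phi}
\Phi(r)=K-\Lambda\frac{(1+\beta)r}{1+r}+M^2(1-\varepsilon r^2)\Big(\Gamma+\frac{\varepsilon(1-r^2)}{1-\alpha r}\Big).
\end{equation}

\begin{theorem}[stability criterion]\label{thm1}
Assume \eqref{H1}--\eqref{H3} and consider a perpendicular fast shock. More generally, consider the data associated with any admissible parameters.
\begin{itemize}
\item[(a)] The shock is not violently unstable, and $|\Delta|\ge c_0\Im\tau$ on $\Sigma$ for some $c_0>0$.
\item[(b)] The shock is uniformly stable if and only if $\Phi>0$ on $\cI$. Otherwise it is weakly stable.
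\item[(c)] If $\Phi$ takes a negative value on $\cI$, then $\Delta$ vanishes at a non-glancing fast point.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{propadm} and \eqref{linear}, since $\Im\omega\ge\Im\tau$. By compactness of $\cP$ and Lemmas \ref{lemF}--\ref{lemlocal}, uniform stability holds if and only if $F$ has no zero on $\cH$.

If $\Phi(r)\le0$ for some $r\in\cI$, then $F$ has a zero on the connected set $\cH$, because $F_\infty>0$. If $\Phi(r)<0$, then $F$ is negative at nearby points of $\cH'$, and so it has a zero in $\cH'$. This proves (c) and one half of (b).

Conversely, suppose that $F$ vanishes at $(r,\xi)\in\cH$. For fixed $r$, the function $F=D+V\xi(\xi-s)+s\Gamma\xi$ is convex in $\xi$ and increasing for $\xi\ge s$. If $r\le1$, then $s\le\xi_g\le\xi$, and hence $\Phi(r)\le0$. If $r>1$, then $c^2\zeta^2=(1+\beta)r/(1+r)>\frac12$. The value $D$ of this function at $\xi=0$ is then negative, and convexity gives $\Phi(r)\le0$ again.
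\end{proof}

\subsection{Persistence under perturbation}\label{secpers}
Simple real zeroes of a real determinant cannot leave the real axis. This is the mechanism behind the robust weak stability described in \cite{BRSZ}. It allows us to pass from perpendicular to oblique shocks.

\begin{proposition}\label{proppers}
Suppose that the data of a sequence of fast shocks converge to the data associated with admissible parameters. Then all but finitely many of these shocks are at least weakly stable. If $\Phi>0$ on $\cI$, all but finitely many are uniformly stable. If $\Phi$ takes a negative value on $\cI$, all but finitely many are weakly stable.
\end{proposition}

\begin{proof}
Let $\cP_j$ be the set \eqref{P} for the $j$-th shock. The conditions defining it are closed, and the matrices $(A^1-sA^0)^{-1}$ are uniformly bounded. Hence any sequence of points of $\cP_j$ has a subsequence which converges to a point of $\cP$, and $\Delta$ converges along it. If $\Phi>0$ on $\cI$, then $\Delta$ has no zero on $\cP$. The same is then true on the compact set $\cP_j$ for large $j$.

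Suppose that infinitely many shocks have a zero with $\Im\tau>0$. A subsequence of these zeroes converges to a zero in $\cP$, which is a fast point. Near that point, the simple eigenvalue $\Omega$ and its eigenvector persist under perturbation of the data. The function $k_1\mapsto l(k)^\top\cK$ is analytic, is real on the real axis, and depends continuously on $k_2,k_3$ and the data. By Lemma \ref{lemlocal} and Rouch\'e's theorem, it has exactly one zero in a small disc centered at the limiting value of $k_1$. By symmetry under conjugation this zero is real. Then $\tau=\Omega-sk_1$ is real, a contradiction.

Finally, the same argument shows that the zero given by Theorem \ref{thm1}(c) persists as a real zero with $\partial_{k_1}\Omega>s$. Adding a small positive imaginary part to $k_1$ produces points with $\Im\tau>0$ at which $|\Delta|$ is arbitrarily small. So these shocks are not uniformly stable.
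\end{proof}

\subsection{Application to ultra-relativistic shocks}
Assume \eqref{H1}--\eqref{H4}. Fix the state ahead and the direction of the normal in its rest frame. Let $B_n$ and $B_t>0$ be the normal and tangential components of the field in that frame, and define the \emph{magnetization} $\sigma=B_t^2/w_0$. We first check that, as $s_0\to1$, the shock approaches the solution of Kennel and Coroniti \cite{KC} for every value of $B_n$.

\begin{lemma}\label{lemlimit}
Along any sequence of fast shocks with this state ahead and with $s_0\to1$, the data converge, in suitable rest frames, to those associated with the parameters
\begin{equation}\label{KC}
v_0=1,\qquad c^2=\Gamma=\frac13,\qquad a^2=\frac{3s-1}{1+s},\qquad\text{where}\quad \sigma=\frac{s(3s-1)}{(1-s)(1+3s)} .
\end{equation}
The last formula defines an increasing bijection $s\mapsto\sigma$ from $(\frac13,1)$ onto $(0,\infty)$.
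\end{lemma}

\begin{proof}
We postpone the normalization $W=1$ to the end of the proof. Let $L=(1-s_0^2)^{-1/2}\to\infty$. After a boost along the normal, the front is $\{x_1=0\}$ and
\[
u_0=L(1,-s_0,0,0),\qquad b_0=LB_n(-s_0,1,0,0)+B_t\hat e_3 .
\]
Behind the front $(u^1)^2=s^2/(1-s^2)$. The mass flux and the invariants \eqref{inv} give
\begin{gather*}
n|u^1|\sim n_0L,\qquad (w/n)\,b^1=O(L),\qquad (u^1)^2B^2-(b^1)^2\sim B_t^2L^2,\qquad w(u^1)^2+P\sim w_0L^2,\\
P^2-W(W-2P)(u^1)^2-2p(b^1)^2=O(L^2).
\end{gather*}
Since $w>n$, we have $b^1=O(L)$, and so $(u^1)^2B^2\asymp L^2$. As $B^2\le2P=O(L^2)$, the quantity $|u^1|$ is bounded below.

By \eqref{H3} and \eqref{H4}, $c^2=(1+\Gamma)p/w\le\frac34$. The inequality $s<c_f$ then gives
\[
w(u^1)^2\le\frac{wc^2+B^2}{1-c^2}\le4W .
\]
Thus $L^2=O(W)$, whereas $W(u^1)^2=O(L^2)$. Hence $|u^1|\asymp1$, $B^2\asymp L^2$, $n\asymp L$ and $w=O(L^2)$.

If $w=o(L^2)$ along a subsequence, then $|W-2P|\le w$ and the last invariant would give $P^2=o(L^4)$. This is impossible because $2P\ge B^2$. So $w\asymp L^2$. It follows that $b^1=O(1)$ and $e/n\to\infty$. By \eqref{H4} and concavity, $p/w\to\frac14$ and $\Gamma,c^2\to\frac13$.

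Pass to a subsequence along which $s$, $a$ and $W/L^2$ converge. The limits of $s$ and $a$ lie in $(0,1)$, and $P/W\to(1+a^2)/4$. The last invariant shows that this limit also equals $s/(1+s)$, which gives the formula for $a^2$. Moreover,
\[
\sigma=\lim\frac{(u^1)^2B^2}{w(u^1)^2+P}=\frac{a^2s}{1-a^2s}.
\]
This is the last formula in \eqref{KC}. Since $a^2s$ increases from $0$ to $1$ on $(\frac13,1)$, the limits do not depend on the subsequence.

It remains to treat the jump vectors. We have
\[
u^1b=\cV+b^1u,\qquad \big(Wu^1-(b^1)^2/u^1\big)\,u=\cW-P\hat e_1+b^1\cV/u^1 .
\]
The state ahead gives $\cV=-LB_t\hat e_3+O(1)$, and the components of $\cW$ along $\hat e_2,\hat e_3$ are $O(L)$. So $u$ converges to a vector in the $(t,x_1)$-plane, and $b/\sqrt W\to a\hat e_3$. The rest frames behind can therefore be chosen to converge to a boost along $x_1$. The normalized fluxes $n_0u_0/n$, $T_0/W$ and $I_0/\sqrt W$ converge to multiples of $\ell$, $\ell\otimes\ell$ and $\ell\wedge\hat e_3$, with $\ell=(1,-1,0,0)$. This form is preserved by the boost. It is \eqref{ahead} with $v_0=1$ and $P_0=0$, and the jump conditions pass to the limit. By Lemma \ref{lemRH}, the vectors \eqref{J} converge to \eqref{Jperp}.
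\end{proof}

For the parameters \eqref{KC} we have $m=s$, $\Pi=s/(1+s)$, and
\begin{gather*}
c_f^2=\frac{7s-1}{3(1+s)},\qquad M^2=\frac{3s^2(1+s)}{7s-1},\qquad K=1-s-\frac1{3s},\qquad \Lambda=\frac{(1-s)(3s-1)}{s},\\
\alpha=\frac{2(3s-1)}{1+s},\qquad \beta=\frac{2(1-s)}{3(3s-1)},\qquad \varepsilon=\frac{2-\alpha}{3}.
\end{gather*}
On $(\frac13,1)$ the function $M^2$ increases to $1$. Also $K<0$ and $\Gamma\Pi<\frac13<c_f^2$. In view of \eqref{Finf}, these parameters are admissible.

\begin{lemma}\label{lemthr}
There is $s_*\in(\frac12,\frac59)$ such that, for the parameters \eqref{KC}, the function $\Phi$ takes a negative value on $\cI$ if $s<s_*$ and is positive on $\cI$ if $s>s_*$.
\end{lemma}

\begin{proof}
We use $\chi=c^2\zeta^2\in[0,1)$ as the variable and put $\rho=r/\alpha$. Thus
\[
r=\frac{\chi}{1+\beta-\chi},\qquad \rho=\frac{\chi}{\frac23+\alpha(\frac23-\chi)} .
\]
The interval $\cI$ corresponds to the interval
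\[
X_s=\Big\{\chi\in[0,1):\ \alpha r<1,\ \ M^2\,\frac{\big(1-(\alpha r)(\beta r)\big)^2}{1-\alpha r}\le1-\chi\Big\}.
\]
Expanding \eqref{Phi}, we obtain
\begin{equation}\label{Psi}
\frac\Phi\Lambda=\kappa-\chi+\lambda\,r\,Q,\qquad Q=\frac{1-\rho\big(1+\varepsilon(1-r^2)\big)}{1-\alpha r}-\frac\rho3,
\end{equation}
where
\[
\kappa=\frac{\Phi(0)}{\Lambda}=\frac{3s^2+6s-1}{3(7s-1)},\qquad \lambda=\frac{M^2\varepsilon\alpha}{\Lambda}=\frac{8s^3}{(1+s)(7s-1)} .
\]
The functions $\kappa$, $\lambda$, $M^2$ and $\alpha$ increase with $s$, while $\beta$ and $\varepsilon$ decrease. For fixed $\chi\le\frac12$, it follows that $r$ and $\alpha r$ increase with $s$, while $\rho$ and $\beta r$ decrease. Moreover $r<1$ and $\beta r\le\chi\le\frac12$.

On $\{0\le x<1,\ 0\le y\le\frac12\}$, the function $(1-xy)^2/(1-x)$ is nondecreasing in $x$ and nonincreasing in $y$. Hence $X_s\cap[0,\frac12]$ shrinks as $s$ grows. At $s=\frac12$ we have $\alpha=\beta=\frac23$, and \eqref{I} reads $(1+r)(3+2r)^2\le20$. This holds for $r=\frac4{11}$, that is $\chi=\frac49$, and fails for $r=\frac25$, that is $\chi=\frac{10}{21}$. Therefore
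\[
\tfrac49\in X_s\quad\text{for } s\le\tfrac12,\qquad X_s\subset[0,\tfrac{10}{21})\quad\text{for } s\ge\tfrac12 .
\]

Let $s\le\frac12$ and $\chi=\frac49$. Comparison with $s=\frac12$ gives $\kappa\le\frac{11}{30}$, $\lambda\le\frac4{15}$, $r\le\frac4{11}$, $\alpha r\le\frac8{33}$ and $\rho\ge\frac6{11}$. Thus $Q\le\frac35$, and
\[
\frac\Phi\Lambda\le\frac{11}{30}-\frac49+\frac{16}{275}<0 .
\]

Now let $s\ge\frac12$. At $s=\frac12$ and for $0\le r\le\frac25$,
\[
\big(1-\tfrac23r\big)Q=1-\tfrac83r+\tfrac13r^2+\tfrac23r^3\ge\tfrac{11}{375}>0,
\]
since this cubic is decreasing there. In particular, the numerator of the first term of $Q$ is positive. As $s$ grows with $\chi\in X_s$ fixed, this numerator increases, the denominator decreases, and $\rho$ decreases. So $Q$ stays positive and is nondecreasing in $s$. By \eqref{Psi}, $\Phi/\Lambda$ is strictly increasing in $s$. Since the sets $X_s$ shrink, the function
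\[
\Psi(s)=\min_{X_s}\Phi/\Lambda
\]
is strictly increasing on $[\frac12,1)$.

This function is also well defined and continuous. Indeed, $\cI=[0,r_*]$, where $r_*<r_{\max}$ is the simple root of $R/\xi_g^2=1$. We located this root above for $s=\frac12$. For $s>\frac12$ it exists because $\alpha>\beta$, so that $R/\xi_g^2\to0$ as $r\to r_{\max}$.

We know that $\Psi(\frac12)<0$. At $s=\frac59$ we have $\alpha=\frac67$, $\beta=\frac49$, $M^2=\frac{175}{351}$ and $\kappa=\frac{44}{117}$. The value $r=\frac13$ violates \eqref{I}, because
\[
\frac{175}{351}\cdot\frac43\cdot\Big(\frac{181}{189}\Big)^2>0.609>\frac{115}{189}.
\]
Hence $\chi<\frac{13}{36}<\kappa$ on $X_{5/9}$. Since $Q>0$ there, $\Psi(\frac59)>0$. We take $s_*$ to be the zero of $\Psi$.
\end{proof}

Let $\sigma_*$ be the magnetization which corresponds to $s_*$ in \eqref{KC}. The speeds $\frac12$ and $\frac59$ correspond to $\sigma=\frac15$ and $\sigma=\frac5{16}$.

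\begin{theorem}[critical magnetization]\label{thm2}
There is a constant $\sigma_*\in(\frac15,\frac5{16})$ with the following property. Assume \eqref{H1}--\eqref{H4}, and fix a state ahead and a normal direction with $\sigma=B_t^2/w_0>0$. Then there is $s_1<1$ such that every fast shock which enters this state in this direction with speed $s_0>s_1$ is at least weakly stable. It is uniformly stable if $\sigma>\sigma_*$, and it is weakly but not uniformly stable if $\sigma<\sigma_*$.
\end{theorem}

\begin{proof}
Otherwise there would be a sequence of counterexamples with $s_0\to1$. This contradicts Lemma \ref{lemlimit}, Lemma \ref{lemthr} and Proposition \ref{proppers}.
\end{proof}

\begin{remark}\label{remnum}
For $\frac12\le s\le\frac59$ we have $\alpha<1$, so the derivative of $(1-r^2)/(1-\alpha r)$ is at most $\alpha$. On $\cI$ this gives
\[
\Phi'/\Lambda\le\lambda-\frac{1+\beta}{(1+r)^2}<\frac13-\frac12<0 .
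\]
Thus $s_*$ is determined by the algebraic condition $\Phi(r_*)=0$. The endpoint $r_*$ corresponds to $k_2=0$, so uniform stability is first lost to corrugations along the field. Solving this condition numerically gives $s_*\approx0.530$ and $\sigma_*\approx0.257$. The proofs do not use these decimal values.
\end{remark}

\section{Discussion}\label{sec6}

We have shown that the stability theorem of Gardner and Kruskal for perpendicular shocks extends to relativistic MHD, at every strength and magnetization, and we have found the exact boundary between weak and uniform stability. For perpendicular shocks, the hypotheses \eqref{H2} and \eqref{H3} enter only through the three inequalities of Definition \ref{adm}. For other pressure laws these can be checked shock by shock.

Ultra-relativistic shocks with $0<\sigma<\sigma_*$ have a Lopatinski\u{\i} determinant which vanishes at a real, non-glancing fast wave. They are thus in the D'yakov--Kontorovich regime, even though the gas is ideal. This agrees with the divergent response found in \cite{LRG} and with the resonance seen in the simulations of \cite{DLC} at $\sigma\approx0.1$. Theorem \ref{thm2} shows that the determinant has no such zeroes when $\sigma>\sigma_*$. In the limit \eqref{KC} we have $\Phi(0)=\Lambda\kappa>0$, so an analysis restricted to wave vectors orthogonal to the field would find uniform stability for every $\sigma>0$.

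All our statements concern the linearized problem. We have not carried out the construction of nonlinear curved fronts, for which the symmetrizers of M\'etivier and Zumbrun \cite{MZ} are the natural tool. The classification of strongly oblique shocks of moderate speed is also left open.

\appendix

\section{Estimates for the linearized problem}\label{appA}

We record what the bounds on $\Delta$ mean for the problem with source terms. After a Fourier--Laplace transform, this problem reads
\[
(A^1-sA^0)\hat z'+\ii(k_2A^2+k_3A^3-\tau A^0)\hat z=f\quad(y<0),\qquad (A^1-sA^0)\hat z(0)-\ii\hat\varphi\,\cK=f_b .
\]

\begin{proposition}
Consider a shock as in Theorem \ref{thm1}. Let $j=0$ if it is uniformly stable and $j=1$ otherwise, and put $\varrho^2=|\tau|^2+k_2^2+k_3^2$. There is a constant $C$ such that, for $\Im\tau>0$, every solution with $\hat z\in H^1(-\infty,0)$ satisfies
\[
\Im\tau\,\|\hat z\|_{L^2}^2+|\hat z(0)|^2+\varrho^2|\hat\varphi|^2\le C\Big(\frac{\varrho}{\Im\tau}\Big)^{2j}\Big(\frac{\|f\|_{L^2}^2}{\Im\tau}+|f_b|^2\Big).
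\]
\end{proposition}

\begin{proof}
Multiply the equation by $e^{-\ii k_1y}l^\top$ and integrate. This gives
\[
\ii\hat\varphi\,\Delta+l^\top f_b=\int_{-\infty}^0e^{-\ii k_1y}\,l^\top f\,dy .
\]
All characteristic speeds are less than one, so $\Im k_1\ge\Im\omega\ge\Im\tau$ by \eqref{flux}. The integral is therefore at most $\|f\|_{L^2}/\sqrt{2\Im\tau}$ in modulus. By Theorem \ref{thm1} and homogeneity, $|\Delta|$ is at least a constant times $\varrho\,(\Im\tau/\varrho)^j$. This bounds $\varrho|\hat\varphi|$, and the boundary condition then bounds $\hat z(0)$. The bound for $\|\hat z\|_{L^2}$ follows from the energy identity
\[
\Im\tau\int_{-\infty}^0\hat z^*A^0\hat z\,dy+\tfrac12\hat z(0)^*(A^1-sA^0)\hat z(0)=\Re\int_{-\infty}^0\hat z^*f\,dy .\qedhere
\]
\end{proof}

\section{Examples of pressure laws}\label{appB}

Consider an ideal gas, $p=n\Theta$, whose temperature $\Theta$ is an increasing function of $e/n$. Let $c_v=d(e/n)/d\Theta$. Then $p$ is homogeneous of degree one, $\Gamma=1/c_v$, and $c^2=(1+\Gamma)p/w$. Hypothesis \eqref{H2} holds exactly when $c_v$ is a nondecreasing function of $\Theta$.

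\subsubsection*{$\mathrm{(a)}$ Polytropic gas}
Here $p=(\gamma-1)(e-n)$ and $c^2<\gamma-1$. Hypotheses \eqref{H1}--\eqref{H3} hold for $1<\gamma\le2$, and \eqref{H4} holds for $\gamma=\frac43$. The proof of Theorem \ref{thm1} uses $c<1$ only at the two states of the shock. It therefore also covers $2<\gamma\le3$ whenever these two states satisfy $c<1$.

\subsubsection*{$\mathrm{(b)}$ Taub--Mathews gas}
Here $p=\frac13(e-n^2/e)$. This function is concave and $\frac13<\Gamma<\frac23$, so \eqref{H1}--\eqref{H4} hold.

\subsubsection*{$\mathrm{(c)}$ Synge gas}
Let $x=1/\Theta$ and let $\mathsf K_j$ be the modified Bessel functions. The gas is defined by (see \cite{Sy})
\[
H:=\frac wp=x\,\frac{\mathsf K_3(x)}{\mathsf K_2(x)}=4+x\,\frac{\mathsf K_1(x)}{\mathsf K_2(x)} .
\]
Thus $H>\max(4,x)$, and $H\to4$ as $x\to0$. This gives \eqref{H4}. The ratio $\mathsf K_2/\mathsf K_1$ is the mean of the increasing function $\cosh2t/\cosh t$ against the weight $e^{-x\cosh t}\cosh t\,dt$ on $t>0$. It therefore decreases with $x$, and $H'>0$.

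The recurrence relations give, for $c_p=c_v+1$,
\[
c_p=x^2+5H-H^2,\qquad xH'=H-c_p,\qquad xc_p'=(2H-3)Z,\quad\text{where } Z:=c_p-\frac{5H}{2H-3}.
\]
Since $H'>0$, we have $xZ'>(2H-3)Z$, and $2H-3>x$. If $Z\ge0$ at some point, then $Z$ would grow exponentially, which contradicts $c_p\le x^2+\frac{25}4$. Hence $Z<0$, and $c_v$ increases with $\Theta$. As $c_v\to\frac32$ when $\Theta\to0$, we obtain $0<\Gamma\le\frac23$ and $0<c^2\le\frac5{12}$. So \eqref{H1}--\eqref{H3} hold as well.

\end{document}
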